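\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Set}[Thm]{Setting}
\newtheorem{Expl}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Que}[Thm]{Question}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\depth}{\operatorname{depth}}

\title[Mori contractions with two-dimensional fibers]{Semi-orthogonal decompositions for Mori contractions \\ with two-dimensional fibers}
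\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Mori contraction of a smooth $4$-fold induces a semi-orthogonal decomposition. In any dimension, we treat conic fibrations and blow-downs whose fibers jump to dimension $2$ over a base with local complete intersection singularities, and find a component which is a non-commutative resolution of the base.
14E30, 14F08, 13C14, 16E35.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a {\em Mori contraction} we mean a projective morphism $f: Y \to X$ of quasi-projective varieties such that $Y$ is smooth, $f_*\cO_Y = \cO_X$, $-K_Y$ is $f$-ample, and the relative Picard number is $1$.
According to Bondal, Orlov and Kawamata (\cite{BO}, \cite{K2}), such a morphism should be reflected in a semi-orthogonal decomposition of $D^b(\coh(Y))$.
In particular, a smooth projective variety with indecomposable derived category should be minimal.

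If $X$ is smooth, then $Lf^*D^b(\coh(X))$ is a component.
If $X$ is singular, then $Lf^*\Perf(X)$ is not admissible, and one has to find the objects to be added to it.
For $3$-folds this is done using Mori's list (\cite{K2}).
In the example of \cite[\S 4.2]{K3}, the enlarged category has a tilting generator, consisting of $\cO_Y$ and a vector bundle which extends a reflexive sheaf on $X$.

We show that this description holds for a large class of contractions for which no list of local models is available.
The general non-trivial fibers of these contractions are curves, and $X$ may be singular where the fiber dimension jumps.
For a maximal Cohen-Macaulay sheaf $M$ on $X$, we write $M^{\natural} = (f^*M)^{\vee\vee}$.

\begin{Thm}[=Theorem~\ref{main}]\label{intro1}
Let $f: Y \to X$ be a Mori contraction with $\dim Y = n$ whose fibers have dimension at most $2$.
Assume that $\dim X = n-1$, or that $f$ is birational and contracts a divisor onto a subvariety of dimension $n-2$.
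If $n \ge 5$, assume also that $X$ is a local complete intersection.
Then there are a maximal Cohen-Macaulay sheaf $M$ on $X$ such that $M^{\natural}$ is locally free, and an $X$-linear semi-orthogonal decomposition
\[
D^b(\coh(Y)) = \langle \cA, \cB \rangle, \qquad \cA \ne 0,
\]
such that $\cO_Y \oplus M^{\natural}$ is a tilting generator of $\cB$ over $X$.
The algebra $\cR = \mathcal{E}nd(\cO_X \oplus M)$ is a non-commutative resolution of $X$, and $\cB \cong D^b(\coh(X,\cR))$.
\end{Thm}

Here {\em non-commutative resolution} means that the stalks of $\cR$ have finite global dimension.
In dimension $4$ nothing is assumed about the singularities of $X$, and we obtain the following:

\begin{Thm}[=Theorem~\ref{fourfold}]\label{intro2}
Every Mori contraction $f: Y \to X$ of a smooth projective $4$-fold induces an $X$-linear semi-orthogonal decomposition $D^b(\coh(Y)) = \langle \cA, \cB \rangle$ with $\cA \ne 0$ and $Lf^*\Perf(X) \subset \cB$.
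In particular, if the derived category of a smooth projective $4$-fold is indecomposable, then its canonical divisor is nef.
\end{Thm}

The closest earlier work is that of Wu and Zhang \cite{WZ}, who study this question in dimensions $3$ and $4$ through the classification of extremal contractions.
For $4$-folds, their arguments cover birational contractions and fibrations over bases of dimension at most $2$, and we claim no novelty for the existence of a decomposition in those cases.
When a divisor is contracted to a surface, they use the local description of Andreatta and Wi\'sniewski \cite{AW2}.
For a conic fibration over a $3$-fold, the papers \cite{Kachi} and \cite{AW2} list the possible $2$-dimensional fibers, but do not determine the morphism near them in general.
Our proof of Theorem~\ref{intro1} uses no classification of such fibers, and so it applies to conic fibrations and to non-isolated jumping fibers in higher dimensions.
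Toda and Uehara \cite{TU} constructed tilting generators of the whole category for such morphisms over an affine base, but those need not split it.

The method combines two classical ideas.
One is the reflexive pull-back of Cohen-Macaulay modules, due to Artin and Verdier \cite{AV}; see \cite{Xu} for a recent use in higher dimensions.
The other is slicing by an anticanonical divisor, as in \cite{AW1} and \cite{AW2}.
The slice has fibers of dimension at most $1$, so that the techniques of Van den Bergh \cite{VdB} apply to it.
We do not settle the general expectation: for $n \ge 5$ we need the assumption on $X$ above, and we do not treat larger fibers.

All varieties are defined over $\mathbf{C}$.

\section{Contractions with two-dimensional fibers}

In \S\S 2--4, $f: Y \to X$ is a Mori contraction with $\dim Y = n$, whose fibers have dimension at most $2$, and which is of one of the following types:
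\begin{itemize}
\item[(B)] $f$ is birational and contracts a divisor onto a subvariety of dimension $n-2$.
\item[(C)] $\dim X = n-1$.
\end{itemize}
We put $L = \omega_Y^{-1}$, $S = f_*L$ and $\delta = n - \dim X \in \{0,1\}$.
Let $\Sigma \subset X$ be the closed set of points with $2$-dimensional fibers, and let $U = X \setminus \Sigma$.
By Ando's theorem (\cite{Ando}; see \cite[(4.1)]{AW2} for the local form), $U$ is smooth, and over $U$ the morphism $f$ is the blow-up of a smooth subvariety of codimension $2$ in case (B), and a flat conic bundle in case (C).

\begin{Lem}\label{basic}
(1) $f^{-1}(\Sigma)$ has codimension at least $2$ in $Y$, and $\dim \Sigma \le n-4$.

(2) $X$ is locally factorial and Gorenstein.

(3) $Rf_*\cO_Y \cong \cO_X$, $Rf_*L \cong S$ and $Rf_*\omega_Y \cong \omega_X[-\delta]$.
\end{Lem}

\begin{proof}
By the vanishing and contraction theorems (\cite{KMM}), $\cO_Y$ and $L$ have no higher direct images, and a divisor on $Y$ which is numerically $f$-trivial is the pull-back of a Cartier divisor.
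The variety $X$ has rational singularities (\cite[(1.2.4)]{AW2}), hence is Cohen-Macaulay.
The last formula in (3) follows from the first by Grothendieck duality.

In case (B), $f^{-1}(\Sigma)$ is a proper closed subset of the exceptional divisor $E$, which is irreducible.
Since $E$ has degree $-1$ on a general non-trivial fiber, any divisor on $Y$ becomes $f$-trivial after adding an integer multiple of $E$.
Thus $X$ is locally factorial.

In case (C), a prime divisor on $Y$ which does not dominate $X$ misses the general fiber, so it is the pull-back of a Cartier divisor.
Thus $X$ is locally factorial.
Such a divisor has $1$-dimensional general fibers over its image, so it is not contained in $f^{-1}(\Sigma)$.

Finally, $\dim \Sigma \le \dim f^{-1}(\Sigma) - 2$, and a locally factorial Cohen-Macaulay variety is Gorenstein.
\end{proof}

The next lemma is in \cite{AW1} in case (B); for case (C) compare \cite{Kachi} and \cite{Mella}.
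We give a proof by the same method which covers both.
We use two statements contained in \cite[Theorem~6.3]{Fujino}.
Let $\mu: \tilde Y \to Y$ be a projective birational morphism from a smooth variety, let $\Theta$ be a simple normal crossing $\mathbf{Q}$-divisor on $\tilde Y$ with coefficients in $[0,1]$, and let $H$ be a divisor on $\tilde Y$.
\begin{itemize}
\item[(a)] If $H - K_{\tilde Y} - \Theta$ is $\mathbf{Q}$-linearly equivalent to the pull-back of an $f$-ample divisor, then $R^pf_*(\mu_*\cO(H)) = 0$ for $p > 0$.
\item[(b)] If $\lfloor \Theta \rfloor = 0$ and $H - K_{\tilde Y} - \Theta$ is semi-ample over $X$, then all $R^p(f\mu)_*\cO(H)$ are torsion free.
\end{itemize}

\begin{Lem}\label{free}
The natural homomorphism $f^*S \to L$ is surjective.
\end{Lem}

\begin{proof}
This is clear over $U$.
Assume that $X$ is affine, and let $x \in \Sigma$ be a closed point with ideal $\mathfrak m$.
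Let $F$ be a $2$-dimensional irreducible component of $f^{-1}(x)$, with the reduced structure.
We first find a section of $L$ which does not vanish identically on $F$.

Let $\mu$ be a log resolution with $\mathfrak m\cO_{\tilde Y} = \cO(-G)$.
Let $c$ be the log canonical threshold of $\mathfrak m\cO_Y$ at the generic point of $F$, and let $G_0$ be the sum of the components of $G$ with center $F$ which compute it.
For a small rational number $\epsilon > 0$, put
\[
H = K_{\tilde Y/Y} - \lfloor (c-\epsilon)G \rfloor, \qquad \cJ = \mu_*\cO(H), \qquad \cJ' = \mu_*\cO(H-G_0).
\]
The ideal $\cJ$ is trivial at the generic point of $F$, and $H$ has coefficient $0$ along $G_0$.
Hence $\cJ' = \cJ \cap \mathcal{I}_F$, and $\mathcal{G} = \cJ/\cJ'$ is a non-zero ideal of $\cO_F$.

Both $H$ and $H - G_0$ have the form $K_{\tilde Y/Y} - cG + \Theta$ with $\Theta$ as above.
Since $-G$ is base point free, $-cG$ is $\mathbf{Q}$-linearly equivalent to a general divisor with small coefficients, which can be added to $\Theta$.
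By (a), $\cJ \otimes L^t$ and $\cJ' \otimes L^t$ have no higher cohomology for $t \ge 0$, and the same follows for $\mathcal{G} \otimes L^t$.

We have $R^p\mu_*\cO(H) = 0$ for $p > 0$ by local vanishing for multiplier ideals.
So $R^2f_*(\cJ \otimes L^{-1})$ is torsion free by (b), with $\Theta$ the fractional part of $(c-\epsilon)G$.
It vanishes over $U$, hence is zero.
Since the fibers have dimension at most $2$, we deduce $H^2(\mathcal{G} \otimes L^{-1}) = 0$.
Also $H^0(\mathcal{G} \otimes L^{-1}) = 0$, because $L|_F$ is ample.
Therefore $q(t) = \chi(\mathcal{G} \otimes L^t)$ satisfies $q(-1) \le 0 \le q(0)$, and
\[
h^0(\mathcal{G} \otimes L) = q(1) = (L^2 \cdot F) + 2q(0) - q(-1) > 0.
\]
A non-zero section lifts to $\cJ \otimes L \subset L$, since $H^1(\cJ' \otimes L) = 0$.

It follows that some $D \in |L|$ contains no $2$-dimensional component of $f^{-1}(x)$.
After shrinking $X$, the fibers of $D \to X$ have dimension at most $1$.
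The sequence
\begin{equation}\label{slice}
0 \to \omega_Y \to \cO_Y \to \cO_D \to 0
\end{equation}
and Lemma~\ref{basic} give $H^1(\cO_D) = 0$.
Under these two conditions, an ample line bundle on $D$ is generated by global sections (\cite[Lemma~3.4.4]{VdB}, applied to the completions of the Stein factorization).
The sections of $L|_D$ lift to $Y$ because $H^1(\cO_Y) = 0$.
Thus $L$ has no base points on $D$, and it has none outside $D$.
\end{proof}

\begin{Set}\label{local}
Let $x \in \Sigma$ be a closed point.
We replace $X$ by a small affine neighborhood $\Spec(R)$ of $x$ on which $\omega_X$ is trivial.
We take a general element $s$ of a finite dimensional space of sections generating $S$, and let $D \subset Y$ be its zero divisor.
By Lemma~\ref{free}, $D$ is smooth, possibly disconnected, and $\omega_D \cong \cO_D$.
Shrinking $X$ again, we assume that the fibers of $D \to X$ have dimension at most $1$.
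We put $R' = H^0(\cO_D)$ and $X' = \Spec(R')$, and let $g: D \to X'$ be the induced morphism.
\end{Set}

\begin{Lem}\label{D}
In Setting~\ref{local}, the following hold.

(1) $H^1(\cO_D) = 0$ and $H^0(L|_D) = S/Rs$.
In case (B), $R' = R/(h)$ for some $h \ne 0$.
In case (C), $R'/R \cong R$.

(2) $X'$ is normal and Gorenstein of pure dimension $n-1$, and $g$ is a crepant resolution whose exceptional locus has codimension at least $2$.
The set $D \cap f^{-1}(\Sigma)$ also has codimension at least $2$ in $D$.
\end{Lem}

\begin{proof}
Part (1) follows from (\ref{slice}), its twist by $L$, and Lemma~\ref{basic}~(3).
It shows that $X'$ is Gorenstein of pure dimension $n-1$.
It is normal because $D$ is smooth.

We have $\dim (D \cap f^{-1}(\Sigma)) \le \dim \Sigma + 1 \le n-3$.
Over $U$, the irreducible contracted curves are smooth conics, in a family of dimension $n-1$, or lines, in a family of dimension at most $n-2$.
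To contain such a curve imposes three conditions, respectively two conditions, on $s$.
So those contained in $D$ form a family of dimension at most $n-4$, and sweep out a set of dimension at most $n-3$.
Thus $g$ is an isomorphism in codimension $1$, hence crepant.
\end{proof}

\section{Transforms of Cohen-Macaulay sheaves}

We abbreviate ``maximal Cohen-Macaulay'' to MCM.
An MCM sheaf $M$ on $X$ is locally free on $U$, and its dual $M^{\vee}$ is again MCM.

\begin{Defn}
The {\em transform} of an MCM sheaf $M$ is $M^{\natural} = (f^*M)^{\vee\vee}$.
It is the reflexive extension to $Y$ of $f^*(M|_U)$, and $(M^{\natural})^{\vee} = (M^{\vee})^{\natural}$.
We say that $M$ is {\em liftable} if $M^{\natural}$ is locally free.
\end{Defn}

For $G \in D^b(\coh(Y))$, the projection formula and the map $Lf^*M \to M^{\natural}$ give a morphism
\[
c_{M,G}: M \otimes^L Rf_*G \to Rf_*(M^{\natural} \otimes^L G).
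\]
It is natural in $G$, and is an isomorphism over $U$.
The semi-orthogonality will come from showing that it is an isomorphism for three sheaves $G$.
We first collect the tools.

\begin{Lem}\label{tools}
In Setting~\ref{local}, let $V$ be $Y$ or $D$, and let $G$ be a reflexive sheaf on $V$.

(1) Let $N$ be a finitely generated $R$-module with $\depth_{\Sigma}N \ge 3$, and let $N \to Rf_*G$ be a morphism which is an isomorphism over $U$.
Then $N \cong H^0(G)$ and $H^1(G) = 0$.

(2) If $V = Y$ and $H^1((G \otimes L^j)|_D) = 0$ for all $j \ge 1$, then $H^2(G) = 0$.

(3) Assume that $G$ is locally free outside a closed subset which is finite over $X$, and that $H^p(G^{\vee}) = \Ext^p(G,\cO_V) = 0$ for all $p > 0$.
Then $G$ is locally free.
\end{Lem}

\begin{proof}
(1) Let $V_U \subset V$ be the inverse image of $U$.
Its complement has codimension at least $2$, and $G$ is reflexive.
So the restriction $H^p(V,G) \to H^p(V_U,G) \cong H^p(U,N)$ is bijective for $p = 0$ and injective for $p=1$.
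The depth condition gives $H^0(U,N) = N$ and $H^1(U,N) = 0$.

(2) Multiplication by $s$ gives injections $H^2(G \otimes L^{j-1}) \to H^2(G \otimes L^j)$ for $j \ge 1$, and these groups vanish for large $j$.

(3) The sheaves $\mathcal{E}xt^q(G,\cO_V)$ have no higher cohomology, for $q > 0$ because their supports are affine.
So $H^0(\mathcal{E}xt^q(G,\cO_V)) = \Ext^q(G,\cO_V) = 0$ for $q > 0$, and these sheaves vanish.
Since $V$ is smooth, $G$ is locally free.
\end{proof}

We note that $H^1$ is right exact on coherent sheaves on $D$.
Therefore:
\begin{equation}\label{tensor}
\text{if $H^1(D,G) = 0$ and $G'$ is globally generated, then $H^1(D,G \otimes G') = 0$.}
\end{equation}
If $M$ is MCM, then $M \otimes^L_R R' = M \otimes_R R'$ is an MCM $R'$-module by Lemma~\ref{D}~(1).
Since $\dim \Sigma \le n-4$, both $M$ and $M \otimes_R R'$ have depth at least $3$ along $\Sigma$.

\begin{Prop}\label{ascend}
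In Setting~\ref{local}, let $M$ be an MCM module such that $M^{\natural}|_D$ is locally free.
Then $M$ is liftable, $H^1(M^{\natural}|_D) = 0$, and $c_{M,\cO_Y}$ and $c_{M,\omega_Y}$ are isomorphisms.
\end{Prop}

\begin{proof}
Put $B = M^{\natural}$.
Since $B$ is torsion free and $B|_D$ is locally free, $B$ is locally free along $D$.
Hence $M^{\vee}$ satisfies the hypothesis as well.

Lemma~\ref{tools}~(1) on $D$, with $N = M \otimes_R R'$, shows that $H^1(B|_D) = 0$ and that $c_{M,\cO_D}$ is an isomorphism.
By (\ref{tensor}) and Lemma~\ref{tools}~(2), we have $H^2(B) = 0$.
Lemma~\ref{tools}~(1) on $Y$, with $N = M$, now shows that $c_{M,\cO_Y}$ is an isomorphism.
By (\ref{slice}), so is $c_{M,\omega_Y}$.

Thus $R\Gamma(B \otimes \omega_Y) \cong M[-\delta]$.
By Grothendieck duality,
\[
R\Hom_Y(B,\cO_Y)[n] \cong R\Hom_R(M[-\delta],R[n-\delta]) \cong M^{\vee}[n],
\]
so $\Ext^p(B,\cO_Y) = 0$ for $p > 0$.
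The previous paragraph applied to $M^{\vee}$ gives $H^p(B^{\vee}) = 0$ for $p > 0$.
The locus where $B$ is not locally free is closed and misses the $f$-ample divisor $D$, so it is finite over $X$.
We conclude by Lemma~\ref{tools}~(3).
\end{proof}

Given $M$, we may assume that $M^{\natural}|_D$ is reflexive.
Indeed, write $M^{\natural}$ as the kernel of a homomorphism of locally free sheaves, and choose $s$ not vanishing at the associated points of the cokernel.
Then $M^{\natural}|_D$ is the kernel of the restricted homomorphism.

\begin{Prop}\label{dim4}
If $n = 4$, then every MCM sheaf on $X$ is liftable.
\end{Prop}

\begin{proof}
We work in Setting~\ref{local}, with $G = M^{\natural}|_D$ reflexive.
Since $D$ is a smooth $3$-fold, $G$ is locally free outside a finite set.
Lemma~\ref{tools}~(1) gives $R\Gamma(G) \cong M \otimes_R R'$ and $R\Gamma(G^{\vee}) \cong M^{\vee} \otimes_R R'$.
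Since $g$ is crepant and $M \otimes_R R'$ is MCM over the Gorenstein ring $R'$, the complex
\[
R\Hom_D(G,\cO_D) \cong R\Hom_{R'}(M \otimes_R R',R')
\]
is concentrated in degree $0$.
So $G$ is locally free by Lemma~\ref{tools}~(3), and Proposition~\ref{ascend} applies.
\end{proof}

In higher dimensions we lift one particular sheaf.
Since $X$ is quasi-projective and Gorenstein, every MCM sheaf embeds in a locally free sheaf with MCM cokernel.
Hence, by the theorem of Auslander and Buchweitz \cite[Theorem~1.1]{AB}, there is an exact sequence of coherent sheaves on $X$
\begin{equation}\label{approx}
0 \to W \to M \to S \to 0
\end{equation}
where $M$ is MCM and $W$ is perfect, i.e., locally of finite projective dimension.

\begin{Prop}\label{lci}
If $X$ is a local complete intersection, then the sheaf $M$ in (\ref{approx}) is liftable.
\end{Prop}

\begin{proof}
We work in Setting~\ref{local}, with $M^{\natural}|_D$ reflexive.
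For a reflexive $R'$-module $N$, let $N^{\natural}$ denote the reflexive sheaf on $D$ which agrees with $N$ where $g$ is an isomorphism.
Then $M^{\natural}|_D = N^{\natural}$ for the MCM module $N = M \otimes_R R'$.
By Proposition~\ref{ascend}, it is enough to show that $N^{\natural}$ is locally free over each closed point $x' \in X'$.
If $x'$ is a smooth point, then $N$ is free there, so we assume that $x'$ is singular.

{\em Step 1. The point $x'$ is a hypersurface double point.}
By Lemma~\ref{D}, $X'$ is a normal local complete intersection of dimension $d = n-1$.
Embed it near $x'$ in a smooth variety $\tilde X$ with minimal codimension $e$, and let $\nu \ge 2$ be the order of its ideal at $x'$.
Inversion of adjunction \cite{EM} states that $\operatorname{mld}(x';X') = \operatorname{mld}(x';\tilde X,eX')$.
Blowing up $x'$ shows that the right hand side is at most $d + e - e\nu$.
On the other hand, a divisor over $x'$ has a center of dimension at most $1$ on the smooth crepant model $D$, so the left hand side is at least $d-1$.
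Hence $e(\nu-1) \le 1$, that is, $e = 1$ and $\nu = 2$.

Let $\Lambda$ be the completion of $R'$ at $x'$.
We can write $\Lambda = \Lambda_0[w]/(w^2 - \varphi)$ with $\Lambda_0$ regular.
Let $\sigma$ be the involution $w \mapsto -w$.
For a finitely generated $\Lambda$-module $Q$, there is an exact sequence
\begin{equation}\label{double}
0 \to \sigma^*Q \to Q \otimes_{\Lambda_0} \Lambda \to Q \to 0
\end{equation}
whose middle term is perfect.
So in the singularity category $D_{\mathrm{sg}}(\Lambda) = D^b(\text{mod-}\Lambda)/\Perf(\Lambda)$, we have $\sigma^*Q \cong Q[-1]$, and hence $Q[-1] \cong Q[1]$.

{\em Step 2.}
Let $I = H^0(L|_D) = S/Rs$, a reflexive $R'$-module of rank $1$.
We claim that there is a distinguished triangle
\begin{equation}\label{triangle}
I[-1] \to N \to I \to I
\end{equation}
in $D_{\mathrm{sg}}(\Lambda)$, where we omit completions from the notation.
The kernel of $M \to I$ is perfect over $R$, so $N$ is isomorphic in $D_{\mathrm{sg}}(\Lambda)$ to the bounded complex $I \otimes^L_R R'$.

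In case (B), this complex has cohomology $I$ in degrees $-1$ and $0$, and $I[1] \cong I[-1]$.

In case (C), let $\iota$ be the involution of the double cover $X' \to X$.
As in (\ref{double}), $I \otimes_R R'$ is an extension of $I$ by $\iota^*I$.
The sum of the divisor classes of $I$ and $\iota^*I$ is pulled back from $X$, which is locally factorial.
So $\iota^*I \cong I^{\vee}$ near $x'$.
Likewise $\sigma^*I \cong I^{\vee}$, because $\Lambda_0$ is factorial.
Thus $\iota^*I \cong \sigma^*I \cong I[-1]$, and the claim follows.

{\em Step 3.}
We replace $D$ by $D \times_{X'} \Spec(\Lambda)$.
As in \cite{VdB}, a set of generators of $H^1(L^{-1}|_D)$ defines an extension
\[
0 \to \cO_D^{\oplus r} \to T \to L|_D \to 0
\]
with $H^1(T^{\vee}) = 0$.
Since $H^1(\cO_D) = 0$, the bundle $T$ is globally generated, $H^1(T) = 0$, and $N_0 = H^0(T)$ is isomorphic to $I$ in $D_{\mathrm{sg}}(\Lambda)$.
By duality $R\Hom_{\Lambda}(N_0,\Lambda) \cong H^0(T^{\vee})$, so $N_0$ is MCM.

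Let $N_1$ be the kernel of a surjection $\Lambda^{\oplus a} \to N_0$.
Then $N_0^{\natural} = T$, and $N_1^{\natural}$ is the kernel of the surjection $\cO_D^{\oplus a} \to T$, hence is locally free.
By Buchweitz's equivalence between $D_{\mathrm{sg}}(\Lambda)$ and the stable category of MCM modules (\cite{Buchweitz}), the triangle (\ref{triangle}) comes from an exact sequence
\[
0 \to N_1 \to N' \to N_0 \to 0,
\]
where $N'$ and $N$ become isomorphic after adding free modules.
The induced sequence $0 \to N_1^{\natural} \to (N')^{\natural} \to T$ is exact, because direct image from an open subset is left exact.
Its last arrow is surjective, because $N_0$ generates $T$.
Therefore $(N')^{\natural}$ is locally free, and so is $N^{\natural}$.
\end{proof}

\section{Semi-orthogonal decompositions}

In this section we assume that $n \le 4$ or that $X$ is a local complete intersection.
We fix a sequence (\ref{approx}).
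Then $B = M^{\natural}$ is locally free by Propositions~\ref{dim4} and \ref{lci}; for $n \le 3$ the set $\Sigma$ is empty.

The surjection $f^*M \to f^*S \to L$ factors through $B$, since $L$ is reflexive.
We define a locally free sheaf $A$ on $Y$ by
\begin{equation}\label{defA}
0 \to A \to B \to L \to 0.
\end{equation}
By Proposition~\ref{ascend}, $Rf_*$ takes (\ref{defA}) to (\ref{approx}).
In particular $Rf_*A \cong W$ is perfect.

\begin{Prop}\label{key}
For every liftable MCM sheaf $N$ on $X$, the morphism $c_{N,A}$ is an isomorphism, and $R^pf_*(N^{\natural} \otimes B) = 0$ for $p > 0$.
\end{Prop}

\begin{proof}
The assertions are local on $X$ and clear over $U$, so we work in Setting~\ref{local}.

We have $\depth_{\Sigma}S \ge 2$, because $S = H^0(f^{-1}(U),L)$.
Since $\depth_{\Sigma}M \ge 3$, we obtain $\depth_{\Sigma}W \ge 3$.
Thus at each point $\mathfrak p \in \Sigma$, the module $W_{\mathfrak p}$ has a free resolution of length at most $\dim R_{\mathfrak p} - 3$.
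This resolution remains exact after tensoring with $N$, because an MCM module over a Gorenstein ring is a syzygy of arbitrarily high order.
Hence $N \otimes^L W = N \otimes W$, and this module has depth at least $3$ along $\Sigma$.
By Lemma~\ref{tools}~(1), $c_{N,A}$ is an isomorphism in degree $0$, and $H^1(N^{\natural} \otimes A) = 0$.

We show that $H^2(N^{\natural} \otimes A) = 0$.
The map $H^0(B|_D) \to H^0(L|_D)$ is surjective, since $M \to S/Rs$ is.
We have $H^1(B|_D) = 0$ by Proposition~\ref{ascend}.
So (\ref{defA}) gives $H^1(A|_D) = 0$.
As $L$ is ample and globally generated and $D$ has fibers of dimension at most $1$, this says that $(A \otimes L)|_D$ is $0$-regular in the sense of Castelnuovo and Mumford.
Hence it is globally generated (\cite[Example~1.8.24]{Laz}).
Now $H^1(N^{\natural}|_D) = 0$ by Proposition~\ref{ascend}, and (\ref{tensor}) gives
\[
H^1((N^{\natural} \otimes A \otimes L^j)|_D) = 0 \quad \text{for all } j \ge 1.
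\]
Lemma~\ref{tools}~(2) yields the desired vanishing.
Thus $c_{N,A}$ is an isomorphism.

Finally, $N^{\natural}$ and $(N^{\natural} \otimes L)|_D$ have no higher cohomology, so neither has $N^{\natural} \otimes L$.
The last assertion follows from (\ref{defA}).
\end{proof}

A thick subcategory of $D^b(\coh(Y))$ is {\em $X$-linear} if it is stable under tensoring with $Lf^*\Perf(X)$.
We denote by $\langle G_1, \dots, G_r \rangle_X$ the smallest such subcategory containing the $G_i$.

\begin{Thm}\label{main}
Let $f: Y \to X$ be as in \S 2, and assume that $n \le 4$ or that $X$ is a local complete intersection.
Let $\cB \subset D^b(\coh(Y))$ be the thick subcategory generated by the transforms of all liftable MCM sheaves.
Put $P = \cO_Y \oplus M^{\natural}$ and $\cR = \mathcal{E}nd(\cO_X \oplus M)$, with $M$ as in (\ref{approx}).
Then the following hold:
\begin{enumerate}
\item There is an $X$-linear semi-orthogonal decomposition $D^b(\coh(Y)) = \langle \cA,\cB \rangle$ with $\cA \ne 0$, and $\cB = \langle P \rangle_X$.
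\item $Rf_*\mathcal{E}nd(P) \cong \cR$, the stalks of $\cR$ have finite global dimension, and $Rf_*\mathcal{H}om(P,\bullet)$ induces an equivalence $\cB \cong D^b(\coh(X,\cR))$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) For $G = \omega_Y$ and $G = A$, the complex $Rf_*G$ is perfect.
So
\[
\bar G = \operatorname{Cone}(Lf^*Rf_*G \to G)
\]
belongs to $D^b(\coh(Y))$, and $Rf_*\bar G = 0$.
We define $\cA = \langle \bar\omega_Y, \bar A \rangle_X$.
It is non-zero, because $\omega_Y \not\cong f^*\omega_X[-\delta]$.
The category $\cB$ is $X$-linear, because liftability is preserved by tensoring with locally free sheaves.

Let $N$ be liftable.
Then $N^{\vee}$ is liftable too.
By Propositions~\ref{ascend} and \ref{key}, $c_{N^{\vee},G}$ is an isomorphism for $G = \cO_Y$, $\omega_Y$ and $A$.
By the projection formula, the first case implies the case of any $G \in Lf^*\Perf(X)$.
So it is an isomorphism for the two cones $\bar G$, and
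\[
Rf_*\mathcal{H}om(N^{\natural},\bar G) \cong N^{\vee} \otimes^L Rf_*\bar G = 0.
\]
Therefore $\Hom(\cB,\cA) = 0$.

Put $\cB_0 = \langle P \rangle_X \subset \cB$.
The thick subcategory generated by $\cA$ and $\cB_0$ is $X$-linear and contains $\cO_Y$, $\omega_Y = L^{-1}$, $A$ and $B$.
It contains $L$ by (\ref{defA}).
We claim that $\langle L^{-1},\cO_Y,L \rangle_X = D^b(\coh(Y))$.
Locally on $X$, the bundle $L$ has three sections without common zeros, by Lemma~\ref{free}.
Let $Q$ be a quasi-coherent complex with $Rf_*(Q \otimes L^j) = 0$ for $j = -1,0,1$.
The Koszul complex of these sections gives the same vanishing for all $j$, so $Q = 0$.
A set of perfect complexes whose right orthogonal in the quasi-coherent derived category is zero generates all perfect complexes as a thick subcategory (\cite{Neeman}).
This proves the claim.

Since $\Hom(\cB_0,\cA) = 0$, the objects $G$ which admit a triangle $b \to G \to a \to b[1]$ with $b \in \cB_0$ and $a \in \cA$ form a triangulated subcategory, and the triangle is functorial in $G$.
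By functoriality, this subcategory is closed under direct summands.
So it is the whole category, and $D^b(\coh(Y)) = \langle \cA,\cB_0 \rangle$.
Finally $\cB \subset {}^{\perp}\cA = \cB_0$.

(2) The higher direct images of $\mathcal{E}nd(P)$ vanish by Propositions~\ref{ascend} and \ref{key}.
The sheaves $f_*\mathcal{E}nd(P)$ and $\cR$ agree on $U$, and both are direct images of their restrictions to $U$.
So they coincide.
It follows that $\bullet \otimes^L_{\cR} P$ is an equivalence from $\Perf(X,\cR)$ onto $\langle P \rangle_X = \cB$, with inverse $Rf_*\mathcal{H}om(P,\bullet)$.

It remains to show that every coherent $\cR$-module $Q$ is perfect.
We may assume that $X$ is affine.
By (1), $R\Hom(P,G)$ is perfect over $\cR$ for every $G \in D^b(\coh(Y))$.
Let $G = Q \otimes^L_{\cR} P \in D^-(\coh(Y))$, so that $R\Hom(P,G) \cong Q$.
There is a distinguished triangle with consecutive terms
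\[
R\Hom(P,\tau_{\le -3}G) \to Q \to R\Hom(P,\tau_{\ge -2}G).
\]
The first term lies in degrees $\le -1$, since the fibers have dimension at most $2$.
So the first arrow is zero, and $Q$ is a direct summand of the third term, which is perfect.

A stalk $\cR_x$ is finite over a local ring, so its global dimension is the projective dimension of its quotient by the radical.
We have just seen that this is finite.
\end{proof}

\begin{Rem}
The equivalence in (2) gives $\cB$ a heart of perverse coherent sheaves, as in \cite[\S 4.2]{K3}.
The proof of \cite[Theorem~6.1]{K3} uses only that the heart is a module category.
So the completion of $\cR$ at a closed point $x$ is, up to Morita equivalence, the parameter algebra of the versal non-commutative deformation of the simple objects of this heart above $x$.
\end{Rem}

\section{The case of $4$-folds}

\begin{Thm}\label{fourfold}
Let $f: Y \to X$ be any Mori contraction of a smooth projective $4$-fold.
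Then there is an $X$-linear semi-orthogonal decomposition $D^b(\coh(Y)) = \langle \cA,\cB \rangle$ with $\cA \ne 0$ and $Lf^*\Perf(X) \subset \cB$.
In particular, a smooth projective $4$-fold with indecomposable derived category has nef canonical divisor.
\end{Thm}

\begin{proof}
Suppose that $\dim X = 3$, or that $f$ is birational and contracts a divisor onto a surface.
No fiber contains a divisor, since the relative Picard number is $1$.
So the fibers have dimension at most $2$, and Theorem~\ref{main} applies.

The remaining cases are known (see \cite{WZ}), and we recall the arguments.

If $\dim X \le 2$, then $X$ is smooth; for surfaces this is \cite[Proposition~1.4.1]{ABW}.
We take $\cB = Lf^*D^b(\coh(X))$.
It does not contain $\omega_Y$, so $\cA \ne 0$.

If $f$ is small, then by \cite[Theorem~1.1]{K1} its exceptional locus is a disjoint union of planes $F \cong \mathbf{P}^2$ with normal bundle $\cO(-1)^{\oplus 2}$.
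The sheaf $\cO_F(-1)$ is exceptional and $Rf_*\cO_F(-1) = 0$.
We take $\cA = \langle \cO_F(-1) \rangle$ and $\cB = {}^{\perp}\cA$.

Finally, let $f$ contract a divisor $i: E \to Y$ onto a point or a curve $C$, and let $p: E \to C$ be the induced morphism.
Then $C$ is smooth, by \cite{Takagi} if it is a curve.
The sheaves $\cO_Y$, $\cO_Y(-E)$, $\omega_Y$ and $\omega_Y(-E)$ have no higher direct images.
Since $\omega_Y$ is negative on the fibers, we obtain $Rp_*\cO_E \cong \cO_C$ and $Rp_*(\omega_Y|_E) = 0$.
By duality, $Rp_*\cO_E(E) = 0$.
Hence the functor $i_*(Lp^*(\bullet) \otimes \cO_E(E))$ on $D^b(\coh(C))$ is fully faithful, and $Rf_*$ kills its image $\cA$.
We take $\cB = {}^{\perp}\cA$.

The last assertion follows from the cone and contraction theorems.
\end{proof}

\section{Examples}

We give two examples of dimension greater than $4$ with singular base, one of each type.

\begin{Expl}
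Let $X \subset \mathbf{C}^6$ be defined by $z_1w_1+z_2w_2+z_3w_3 = 0$, and let $f: Y \to X$ be the blow-up of the subspace $\{w = 0\}$.
Then $Y$ is a vector bundle of rank $3$ over $\mathbf{P}^2$, and $f$ is of type (B) with $n = 5$.
The fiber over the vertex is $\mathbf{P}^2$, and the other non-trivial fibers are lines.
A general hyperplane section through the vertex gives a $4$-fold contraction onto the cone over a quadric $3$-fold, as in \cite{AW2}.
\end{Expl}

\begin{Expl}
Let $Y$ be the quotient by $GL_2$ of the set of $(a_1,a_2,a_3,v) \in \mathfrak{sl}_2^{\oplus 3} \oplus \mathbf{C}^2$ such that the three elements $v \wedge a_iv$ are not all zero.
It is smooth of dimension $7$.
Forgetting $v$ gives a Mori contraction of type (C) onto $X = \mathfrak{sl}_2^{\oplus 3}/\!/GL_2$, which is the hypersurface
\[
w^2 = \det(t_{ij}), \qquad (t_{ij}) \text{ a symmetric } 3 \times 3 \text{ matrix}.
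\]
The $v \wedge a_iv$ are sections of $L$ which map each fiber finitely to $\mathbf{P}^2$, so Theorem~\ref{main} applies.
Here the fiber dimension jumps along a $3$-dimensional locus which is itself singular.
For linear quotients like this one, decompositions can also be studied by the methods of \cite{SVdB}.
Theorem~\ref{main} does not require such a presentation.
\end{Expl}

The complete intersection assumption was used only in Step~1 of Proposition~\ref{lci}.
Theorem~\ref{main} therefore holds whenever the singularities of the varieties $X'$ in Setting~\ref{local} are hypersurface double points.
The bound on the fiber dimension is used throughout.

\begin{Que}
Let $f: Y \to X$ be a Mori contraction of type (B) or (C), with no bound on the dimension of the special fibers.
Do the transforms of the liftable MCM sheaves generate an admissible subcategory of $D^b(\coh(Y))$?
\end{Que}

\end{document}
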